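\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\el}{\mathfrak l}
\newcommand{\te}{\mathfrak t}
\newcommand{\be}{\mathfrak b}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\co}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bc}{\mathbf c}
\newcommand{\bbk}{\Bbbk}
\newcommand{\md}{/\!\!/}
\newcommand{\ov}{\overline}
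\newcommand{\CS}{\mathbf{CS}}
\DeclareMathOperator{\spe}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Normal invariant subvarieties]{Normal invariant subvarieties of the classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $GL(V)$, $O(V)$, or $Sp(V)$, and $\g=\operatorname{Lie}G$. We determine all normal closed $G$-stable subvarieties $Y\subset\g$. The answer is given in terms of the quotient $Y\md G$ and the invariant factors of a general matrix in $Y$. If $Y\md G$ is a point, it reduces to the theorems of Kraft and Procesi on conjugacy classes. It is also proved that every normal $Y$ is flat over $Y\md G$, with Cohen--Macaulay fibres. For an arbitrary connected reductive group, we show that normality of $Y$ forces normality of all reduced fibres of $Y\to Y\md G$. As an application, we obtain the ideals of the secant varieties of all nilpotent orbits in the classical Lie algebras, which answers a question of Panyushev.
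\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent
All varieties are defined over an algebraically closed field $\bbk$ of characteristic zero. Let $G$ be a connected reductive group or a full orthogonal group, with Lie algebra $\g$. By a {\it $G$-subvariety} of $\g$ we mean a closed reduced $G$-stable subset whose irreducible components are permuted transitively by $G$. Orbit closures, closures of sheets, and determinantal varieties are of this kind. So is the affine cone $\CS(\co)$ over the secant variety of a nilpotent orbit $\co$. Extending work of Omoda~\cite{om}, Panyushev~\cite{p24} proved that $\CS(\co)=\ov{G{\cdot}\te_\co}$ for an explicit toral subalgebra $\te_\co$. For the orbits $(2^{2m},1^l)$ in $\so_N$, he left the equations of $\CS(\co)$ open.

In this paper, we ask which $G$-subvarieties are normal. For orbit closures in the classical Lie algebras, the answer is due to Kraft and Procesi~\cite{kp79,kp82}. Eisenbud and Saltman~\cite{es} treated the rank varieties in $\mathfrak{gl}_N$. The general question was taken up by Richardson~\cite{ri}, and Broer~\cite{br98} studied it for decomposition varieties. If a decomposition variety contains regular elements, then it is normal exactly when its quotient is, see~\cite{ri,br98,dr}. We solve the problem for {\bf all} $G$-subvarieties if $G$ is $GL(V)$, $O(V)$, or $Sp(V)$.

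Let $Y$ be a $G$-subvariety and $Q=Y\md G$. The following condition is always necessary for normality:
\begin{itemize}
\item[$(\cN_1)$] $Q$ is normal, and a general fibre of $Y\to Q$ has a dense $G$-orbit.
\end{itemize}
For $GL(V)$, it is also sufficient. Suppose now that $G=O(V)$ or $Sp(V)$ and that $(\cN_1)$ holds. Let $f_1,f_2,\dots$ be the invariant factors of a general matrix in $Y$, numbered so that $f_{i+1}$ divides $f_i$; they belong to $\bbk[Q][t]$. Put
\[
  \mu_i=\operatorname{ord}_{t=0}f_i \quad\text{and}\quad e_i=(f_i/f_{i+1})(0)\in\bbk[Q].
\]
An integer $b\ge0$ is said to be {\it paired} if it is even (for $O(V)$) or odd (for $Sp(V)$). An index $i\ge1$ is {\it critical} if both $\mu_i$ and $\mu_{i+1}$ are paired. A critical index is {\it inner} if $i\ge2$, $\mu_{i-1}=\mu_i$, and $\mu_{i+1}=\mu_{i+2}$; otherwise it is {\it outer}. Our main result, Theorem~\ref{thm:main}, asserts that $Y$ is normal if and only if it satisfies $(\cN_1)$ and
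\begin{itemize}
\item[$(\cN_2)$] $e_i$ is invertible on $Q$ for every inner $i$;
\item[$(\cN_3)$] the product of the $e_i$ over the outer indices has a reduced divisor on $Q$.
\end{itemize}
Moreover, $\bbk[Y]$ is then a projective $\bbk[Y]^G$-module, as in Kostant's theorem for $Y=\g$~\cite{ko}. The criterion cannot be read off from the reduced fibres. A normal $Y$ may have non-reduced fibres, and a non-normal $Y$ may have a smooth quotient and only normal reduced fibres.

The proof rests on the method of~\cite{kp82}, where an orbit closure is presented as a quotient of a variety of chains of linear maps. Orthogonal and symplectic groups have finite centres, so these chains offer no parameters for moving the eigenvalues. We supply such parameters by inserting ``double steps'' into the chain. The other ingredient is the flat deformation of an induced orbit, for which we follow Broer~\cite{br98} and Losev~\cite{lo}.

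As in~\cite{kp82}, the classification concerns the full orthogonal group. For subvarieties of $\so_{2n}$ that are stable only under $SO_{2n}$, and for the exceptional Lie algebras, we prove a necessary condition and a sufficient condition, but not an exact criterion. These results are enough to show that $\CS(\co)$ is always normal in the classical cases, to find its ideal there, and to exhibit a non-normal $\CS(\co)$ in type $E_6$.

Section~\ref{s:2} collects the preliminaries. Results valid for every $G$ are proved in Section~\ref{s:3}. In Section~\ref{s:4}, we introduce certain universal families and find the obstruction to their normality. Section~\ref{s:5} shows that there is no other obstruction. The criterion is deduced in Section~\ref{s:6}, and secant varieties are treated in Section~\ref{s:7}.

\smallskip\noindent
\underline{Main notation}.
\begin{itemize}
\item[--] $G^x$ is the centraliser of $x\in\g$, and $Y^\nu$ is the normalisation of $Y$;
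\item[--] $G(U)$ is the isometry group of an orthogonal or symplectic space $U$, and $\g(U)$ is its Lie algebra;
\item[--] the adjoint $X^*$ of a linear map $X$ is defined by $\langle Xu,w\rangle=\langle u,X^*w\rangle$;
\item[--] $u_+=\max\{u,0\}$.
\end{itemize}
A normal variety may have several irreducible components, but they must be disjoint.

\section{Induced orbits, their deformations, and partitions}\label{s:2}

\subsection{Families of induced orbits}\label{ss:fam}
Let $L$ be the centraliser in $G$ of a semisimple element of $\g$. Set $\z=\g^L$ and $\z^\circ=\{s\in\z\mid G^s=L\}$. Choose a parabolic subgroup $P$ with Levi factor $L$, and write $\p=\el\oplus\n$. (For $O(V)$, the group $P$ is the stabiliser of an isotropic flag.) Let $\co_L\subset\el$ be a nilpotent $L$-orbit and $C$ the normalisation of its closure. Addition maps $\z\times C$ to $\el$, and we put
\[
   \cX=G\times_P\bigl((\z\times C)\times_\el\p\bigr),\qquad \cA=\bbk[\cX].
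\]
The natural map $\cX\to\g\times\z$ is proper. Let $\cX_s$ be the fibre over $s\in\z$, and $\cA_s=\bbk[\cX_s]$. By the theory of induced orbits~\cite{ls,bo}, $\cX_s$ has a dense $G$-orbit, and its image in $\g$ is the closure of an orbit $\co_s$ with
\[
   \dim\co_s=\dim\cX_s=\dim\co_L+2\dim\n=:D .
\]
We call $s$ {\it birational} if $\cX_s\to\ov{\co_s}$ is bijective over $\co_s$. The next result is known, cf.~\cite{br98,lo}; we recall the argument.

\begin{prop}\label{prop:flat}
The algebra $\cA$ is finite over $\bbk[\g]$ and flat over $\cA^G=\bbk[\z]$, with fibres $\cA_s$. Both $\cA$ and $\cA_s$ are normal and have rational singularities.
\end{prop}
\begin{proof}
By~\cite{hi,p91}, $C$ has rational singularities, and its canonical sheaf has an $L$-invariant generator. Let $\cX_\be$ be the preimage of an affine subspace $\be\subset\z$. It has rational singularities. Its canonical sheaf is trivial, since the contributions of $\n$ and $\g/\p$ cancel. As $\cX_\be\to\g\times\be$ is proper and generically finite, the Grauert--Riemenschneider theorem shows that the structure sheaf of $\cX_\be$ has no higher cohomology. Hence $\bbk[\cX_\be]$ has rational singularities, and for a hyperplane $\be'=\{u=0\}$ of $\be$, the sequence
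\[
  0\to\bbk[\cX_\be]\xrightarrow{\,u\,}\bbk[\cX_\be]\to\bbk[\cX_{\be'}]\to0
\]
is exact. Thus, affine coordinates centred at $s$ form a regular sequence in $\cA$, with quotient $\cA_s$. This gives flatness. Finiteness holds because $\z\to\g\md G$ is finite, and $\cA^G=\bbk[\z]$ because $\cA_s^G=\bbk$ for all $s$.
\end{proof}

In particular, the $G$-isotypic components of $\cA$ are vector bundles on $\z$.

Let $W=N_G(L,\co_L)/L$. The part of $\cX$ over $\z^\circ$ is $G\times_L(\z^\circ\times C)$. The group $W$ acts on it, commuting with $G$ and preserving the map to $\g$. Since $\cA$ is the integral closure of $\bbk[\g]$ in the ring of functions on this open set, $W$ acts on $\cA$. We shall apply the following standard fact to the isotypic components of $\cA$. It is proved by averaging local sections.

\begin{lm}\label{lm:descent}
Let a finite group $K$ act on a vector bundle over an affine variety $B$. If the stabiliser of every point acts trivially on the fibre over it, then the invariant sections define a vector bundle on $B/K$, whose pull-back is the given bundle.
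\end{lm}

\subsection{Partitions}\label{ss:part}
Let $G=G(V)$. Two elements of $\g$ are $G$-conjugate if and only if they have the same invariant factors. The nilpotent orbits $\co_\mu$ correspond to the {\it admissible} partitions $\mu$, in which every positive paired part has even multiplicity. Partitions are padded with zeros. Critical, inner, and outer indices of $\mu$ are defined as in the Introduction. We call $i$ {\it splitting} if the number of paired entries among $\mu_1,\dots,\mu_i$ is odd. It is immediate that
\begin{itemize}
\item a splitting index is critical and satisfies $\mu_i=\mu_{i+1}$;
\item a critical index that is not splitting is inner, so every outer index is splitting.
\end{itemize}
We use three known results.
\begin{itemize}
\item[$(\lozenge_1)$] \emph{Let $L=GL_{c_1}\times\dots\times GL_{c_k}\times G(U)$ and $\co_L=\co_\mu\subset\g(U)$. Then the closure of the induced orbit consists of the nilpotent elements of $\g$ whose partition is dominated by $\pi$, where $\pi_i=\mu_i+2\,\#\{j\mid c_j\ge i\}$} \cite[Chap.\,7]{cm}.
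\item[$(\lozenge_2)$] \emph{The variety $\ov{\co_\mu}$ is normal if and only if $\mu_i=\mu_{i+1}$ for all critical $i$.} This is the absence of degenerations of type~$e$ in~\cite[Theorem\,16.2]{kp82}.
\item[$(\lozenge_3)$] \emph{Let one of $U,U'$ be orthogonal and the other symplectic. For nilpotent orbits $\co\subset\g(U)$ and $\co'\subset\g(U')$, the set of $X\in\Hom(U',U)$ with $XX^*\in\co$ and $X^*X\in\co'$ has dimension at most $\frac12(\dim\co+\dim\co'+\dim U\dim U')$} \cite[Prop.\,7.1]{kp82}.
\end{itemize}

\section{The quotient map of an invariant subvariety}\label{s:3}

\noindent
Let $Y\subset\g$ be a $G$-subvariety and $Q=Y\md G$. There are finitely many pairs $(L,\co_L)$ up to conjugacy. By the Jordan decomposition, we can therefore choose such a pair and an irreducible closed set $A\subset\z$ so that $G{\cdot}((A\cap\z^\circ)+\co_L)$ is dense in $Y$.

\begin{thm}\label{thm:fibres}
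Every reduced fibre of\/ $Y^\nu\to Y^\nu\md G$ is normal and has a dense orbit of dimension $D$. Hence, if $Y$ is normal, then $(\cN_1)$ holds and every reduced fibre of $Y\to Q$ is a normal orbit closure.
\end{thm}
\begin{proof}
Let $W_A\subset W$ be the stabiliser of $A$, and $\cB=\cA\otimes_{\bbk[\z]}\bbk[A^\nu]$. This algebra is flat over $\cB^G=\bbk[A^\nu]$ with normal fibres, hence normal. It is also finite over $\bbk[\g]$. An element of $G$ that conjugates two general points of $A+\co_L$ normalises $L$, $\co_L$, and $A$. So the general fibres of $\spe\cB\to Y$ are $W_A$-orbits, and
\[
     \bbk[Y^\nu]=\cB^{W_A},\qquad Y^\nu\md G=A^\nu/W_A .
\]
Take a point of $A^\nu$ over $s\in A$, with stabiliser $K\subset W_A$. The reduced fibre over its image in $A^\nu/W_A$ is $\spe\cA_s^K$, which has the required properties.
\end{proof}

The following partial converse is close to the criteria in~\cite{ri,br98}.

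\begin{thm}\label{thm:suff}
Suppose that $(\cN_1)$ holds, and that every $s\in A$ is birational with $\ov{\co_s}$ normal. Then $Y$ is normal, and $Y\to Q$ is flat with reduced fibres. Moreover, if the condition on $s$ holds for $s=0$, then it holds for all $s\in\z$.
\end{thm}
\begin{proof}
The condition on $s$ means that $\bbk[\g]\to\cA_s$ is onto. The cokernel of $\bbk[\g\times\z]\to\cA$ is finitely generated and has conical support. This gives the last assertion.

By Nakayama's lemma, $\bbk[\g\times A^\nu]\to\cB$ is onto. Taking $W_A$-invariants, we see that $Y^\nu$ embeds in $\g\times(Y^\nu\md G)$. By $(\cN_1)$, the finite map $Y^\nu\md G\to Q$ is birational, hence an isomorphism. Therefore $Y^\nu=Y$. Finally, the stabilisers in $W_A$ act trivially on the fibres $\cA_s=\bbk[\ov{\co_s}]$, and Lemma~\ref{lm:descent} applies.
\end{proof}

\begin{cl}\label{cl:gl}
A $GL(V)$-subvariety $Y\subset\mathfrak{gl}(V)$ is normal if and only if it satisfies $(\cN_1)$. In this case, $Y\to Q$ is flat, and its fibres are reduced with rational singularities.
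\end{cl}
\begin{proof}
Centralisers in $GL(V)$ are connected, so every $s$ is birational. All orbit closures are normal by~\cite{kp79}.
\end{proof}

\section{Universal families in the orthogonal and symplectic cases}\label{s:4}

\noindent
In Sections~\ref{s:4}--\ref{s:6}, $G=G(V)$ unless stated otherwise. Fix an admissible $\mu$ and positive integers $\bc=(c_1,\dots,c_k)$ with $\dim V=|\mu|+2\sum c_j$. Take $(L,\co_L)$ as in $(\lozenge_1)$. Then $\z=\bbk^k$, where $s=(s_j)$ has the eigenvalues $\pm s_j$ with multiplicity $c_j$. The group $W$ is generated by the group of sign changes $W_1=\{\pm1\}^k$ and the permutations preserving $\bc$. Put $a_j=s_j^2$, and let
\[
   \cY(\mu,\bc)\subset\g\times\spe\bbk[a_1,\dots,a_k]
\]
be the image of $\cX$. Its normalisation is $\spe\cA^{W_1}$, and its reduced fibre over $a=(s_j^2)$ is $\ov{\co_s}$.

\subsection{Separating the eigenvalues}
Given $s\in\z$, let $\bc'$ consist of the $c_j$ with $s_j=0$. Write $\cX'$ for the family attached to $(\mu,\bc')$.

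\begin{lm}\label{lm:sep}
{\sf (i)} The point $s$ is birational if and only if\/ $0$ is birational for $\cX'$. If $s_j=0$, then the $j$-th sign change acts trivially on $\cA_s$ if and only if it does so on $\bbk[\cX'_0]$.

{\sf (ii)} The variety $\cY(\mu,\bc)$ is normal along its fibre over $a=(s_j^2)$ if and only if $\cY(\mu,\bc')$ is normal along its fibre over $0$. The same holds for normality along the dense orbits of these fibres.
\end{lm}
\begin{proof}
We have $G^s=G_1\times G(\Ker s)$, where $G_1$ is a product of general linear groups. The pair $(L,\co_L)$ defines a family $\cX^1\times\cX'$ for $G^s$. Let $\Omega\subset\z$ be the neighbourhood of $s$ on which all inequalities $s_j\ne0$ and $s_j\ne\pm s_l$ valid at $s$ persist. Elements of $\Omega$ act invertibly on $\n/\n^s$, so $\cX=G\times_{G^s}(\cX^1\times\cX')$ over $\Omega$. As in Corollary~\ref{cl:gl}, all parameters of $\cX^1$ are birational, and $\spe\bbk[\cX^1]$ embeds in the product of $\g_1$ and the parameter space. This proves (i).

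For (ii), make the \'etale base change that restores the coordinates $s_j$ which are nonzero at $s$. Over the image of $\Omega$, the characteristic polynomial then splits into coprime factors indexed by the eigenvalues of $s$. The corresponding decomposition of $V$ gives an equivariant map to $G/G^s$. It identifies our variety with an open subset of $G\times_{G^s}\bigl(\spe\bbk[\cX^1]\times\cY(\mu,\bc')\bigr)$, where the first factor is normal.
\end{proof}

\subsection{One pair of eigenvalues}
Now let $k=1$ and $c_1=i$. Since $\tr x^2=2ia$ on $\cY=\cY(\mu,(i))$, we may regard $\cY$ as a conical $G$-subvariety of $\g$. Put $b=\mu_{i+1}$ and $\rho=\sum_j(\mu_j-b)_+$.

For a nilpotent $x\in\g$, the space $\Ima x^b$ carries the non-degenerate form $\omega(x^bu,x^bv)=\langle u,x^bv\rangle$. Its restriction to $F_x=\Ker x\cap\Ima x^b$ has the radical $\Ker x\cap\Ima x^{b+1}$. The quotient $E_x$ of $F_x$ by this radical is the multiplicity space of the Jordan blocks of size $b+1$. If $b$ is paired, then $\omega$ is symmetric. In that case, $O(E_x)$ is a direct factor of the reductive centraliser of $x$, and it acts trivially on the radical.

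A point of $\cX_0$ over $x$ determines an isotropic $i$-dimensional subspace $F\subset\Ker x$ such that $x$ induces on $F^\perp/F$ an element $\bar x\in\ov{\co_\mu}$.

\begin{lm}\label{lm:flag}
If\/ $\rank x^b=\rho+2i$, then every such $F$ is an $\omega$-isotropic subspace of $F_x$.
\end{lm}
\begin{proof}
The subspace $x^b(F^\perp)$ has codimension at most $i$ in $\Ima x^b$. The rank of $\omega$ on it is $\rank\bar x^b\le\rho$, so the rank drops by at least $2i$. Therefore, the $\omega$-orthogonal complement of this subspace is isotropic of dimension $i$. This complement is $F\cap\Ima x^b$.
\end{proof}

The next statement is akin to the smoothness of sheets in the classical Lie algebras~\cite{ih}.

\begin{prop}\label{prop:one}
If $i$ is not splitting, then $0$ is birational. If $i$ is splitting, then $W=\{\pm1\}$ acts non-trivially on $\cA_0$. In both cases, $\cY$ is normal along $\co_0$.
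\end{prop}
\begin{proof}
Let $x\in\co_0$. The points of $\cX_0$ over $x$ lie in the dense orbit, so they are determined by their subspaces $F$. Near them, $\cX$ is smooth and coincides with $\spe\cA$.

1) If $i$ is not splitting, then $\pi$ is admissible and is the partition of $x$. Lemma~\ref{lm:flag} applies, and $\dim F_x=i$. Hence $F=F_x$, and $0$ is birational. The finite map $\spe\cA\to\g\times\z$ has a single reduced point over $(x,0)$, so it is a closed embedding near $(x,0)$. Passing to $W$-invariants, we conclude that $\cY$ is normal at $x$.

2) If $i$ is splitting, then the partition of $x$ is
\[
  (\mu_1+2,\dots,\mu_{i-1}+2,\ b+1,\ b+1,\ \mu_{i+2},\dots).
\]
Lemma~\ref{lm:flag} applies again, with $\dim F_x=i+1$ and $\dim E_x=2$. So $F$ is the preimage of one of the two isotropic lines in $E_x$. We may assume that $P$ is the stabiliser of $F$. Let $s_F\in\z$ act by $1$ on $F$. The tangent space of $\cX$ at our point is spanned by that of the orbit and by the curve $x+\tau s_F$. A nonzero $z\in\so(E_x)\subset\g^x$ preserves $F$, and
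\[
   \tr(z s_F)=2\tr(z|_F)\ne0 .
\]
Hence $s_F\notin[\g,x]$, and $\cX\to\g$ is unramified at this point. The element $-1\in W$ preserves the map to $\g$ and changes the sign of $ds$, so it cannot fix the point. Thus, there are two points over $x$, and $W$ interchanges them. It follows that $\spe\cA^W\to\cY$ has a single reduced point over $x$, i.e., $\cY$ is normal at $x$.
\end{proof}

\begin{prop}\label{prop:inner}
If $i$ is inner, then $\cY(\mu,(i))$ is not normal.
\end{prop}
\begin{proof}
If $i$ is not splitting, then $\co_0=\co_\pi$. Here $i$ is critical for $\pi$, and $\pi_i>\pi_{i+1}$. So the assertion follows from $(\lozenge_2)$ and Theorem~\ref{thm:fibres}.

Let $i$ be inner and splitting. Then $i\ge3$ and $\mu_{i-2}=\dots=\mu_{i+3}=b$. By $(\lozenge_1)$, $\cY$ contains an element $x$ with the admissible partition
\[
  (\mu_1+2,\dots,\mu_{i-3}+2,\ (b+1)^6,\ \mu_{i+4},\dots).
\]
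Lemma~\ref{lm:flag} applies, with $\dim F_x=i+3$ and $\dim E_x=6$. Therefore, the fibre of $\cX$ over $x$ maps $O(E_x)$-equivariantly to the variety of Lagrangian subspaces of $E_x$. A reflection in $O(E_x)$ swaps the two components of that variety. Hence it fixes no connected component of the fibre, i.e., no point of $\spe\cA$ over $x$.

Assume that $\cY$ is normal, so that $\cY=\spe\cA^W$. Then there are exactly two points over $x$, and both $W$ and the reflections interchange them. Thus $\spe\cA\to\cY$ is \'etale at these points. The coordinate $s$ now yields an element $\sigma$ of the completed local ring of $\cY$ at $x$. It satisfies $\sigma^2=a$ and transforms under $O(E_x)$ by the determinant.

Choose an $\mathfrak{sl}_2$-triple $\{x,h,f\}$ centralised by $O(E_x)$, and let $S=x+\g^f$. The action $v\mapsto t^2\operatorname{Ad}(t^{-h})v$ of $\bbk^*$ fixes $x$ and has weights $\ge2$ on $\g^f$. Its weight space of weight $2$ is the reductive centraliser $\g^f\cap\g^h$. Since $\sigma$ has weight $2$, its restriction to $S\cap\cY$ comes from a linear form on $\g^f\cap\g^h$, which can be chosen to transform by the determinant. But $\g^f\cap\g^h$ is the sum of $\so_6$ and a trivial module. So $\sigma$, and hence $a$, vanishes on $S\cap\cY$ near $x$. By transversality, $a$ vanishes on a neighbourhood of $x$ in $\cY$. This is impossible, because $\{a\ne0\}$ is dense in $\cY$.
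\end{proof}

\section{Chains with double steps}\label{s:5}

\begin{thm}\label{thm:tower}
If\/ $\ov{\co_\mu}$ is normal and no $c_j$ is an inner index of $\mu$, then $\cY=\cY(\mu,\bc)$ is normal.
\end{thm}
\begin{proof}
We present $\cY$ as a quotient of a Cohen--Macaulay variety $Z$, and then show that the non-normal locus of $\cY$ pulls back to codimension at least two.

\smallskip
1) {\it The order of the steps.} Let $\ell_b=\#\{i\mid\mu_i\ge b\}$, so that $\ell_0=\infty$. To each $j$, with $i=c_j$, we attach an integer $b=b(j)\in[0,\mu_1+1]$ that is {\bf not} paired:
\begin{itemize}
\item if $i$ is not critical, take $b\in\{\mu_i,\mu_{i+1}\}$;
\item if $i$ is outer, and $i=1$ or $\mu_{i-1}>\mu_i$, take $b=\mu_i+1$;
\item for the remaining outer $i$ we have $\mu_{i+1}>\mu_{i+2}$, and we take $b=\mu_i-1$.
\end{itemize}
In every case,
\begin{equation}\label{eq:slot}
   \ell_{b(j)}\ge c_j-1,\qquad \ell_{b(j)+1}\le c_j+1,\qquad \ell_{b(j)+2}\le c_j .
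\end{equation}
Start with $\mu_1+1$ {\it simple steps}, of lengths $\ell_1,\dots,\ell_{\mu_1+1}$. For each $j$, insert a {\it double step} of length $c_j$ after exactly $b(j)$ simple steps. Double steps with the same $b(j)$ are ordered by decreasing length. If $b(j)<b(j')$, then $b(j')\ge b(j)+2$, and \eqref{eq:slot} gives $c_{j'}\le c_j+1$. Together with \eqref{eq:slot}, this shows that
\begin{equation}\label{eq:order}
  \text{the length of a step exceeds that of any earlier step by at most }1 .
\end{equation}
Number the steps by $r=1,\dots,T$, and let $\lambda_r$ be their lengths. Put $p_r(t)=t$ for a simple step and $p_r(t)=t^2-a_j$ for the $j$-th double step. Set $\Pi_r=p_1\cdots p_r$ and $N_r=\dim V-\sum_{u\le r}\lambda_u\deg p_u$.

Call $(x,a)\in\cY$ {\it generic} if the $a_j$ are distinct and nonzero, and $x$ lies in the dense orbit of its fibre. Then $\rank\Pi_r(x)=N_r$, and $\Ima\Pi_r(x)$ carries the non-degenerate form $\langle u,\Pi_r(x)v\rangle_r=\langle u,v\rangle$. Fix spaces $V_0=V,V_1,\dots,V_T=0$ isometric to these. A simple step changes the type of the form. Since $b(j)$ is not paired, {\bf every double step joins two symplectic spaces}.

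\smallskip
2) {\it The variety $Z$.} For a simple step, let $Z_r=\Hom(V_r,V_{r-1})$ and $\delta_r=\dim Z_r$. For $X_r\in Z_r$, put $M_r'=X_rX_r^*$ and $M''_r=X_r^*X_r$.

For the $j$-th double step, write $N_{r-1}+N_r=2n$. Let $Z_r$ be the reduced variety of pairs $(\Xi,a_j)$ such that
\[
   \Xi=\begin{pmatrix}M'_r&X_r\\-X_r^*&-M''_r\end{pmatrix}\in\syp(V_{r-1}\oplus V_r),
   \qquad \Xi^2=a_j .
\]
This is $\cY(\varnothing,(n))$ for $Sp_{2n}$. It is normal by Proposition~\ref{prop:one}, $(\lozenge_2)$, and Theorem~\ref{thm:suff}. By Proposition~\ref{prop:flat}, it is a finite quotient of a variety with rational singularities, hence Cohen--Macaulay. It is irreducible of dimension $\delta_r+1$, where $\delta_r=n(n+1)$. For both kinds of steps,
\begin{equation}\label{eq:rel}
\begin{gathered}
  X_rX_r^*=p_r(M'_r),\qquad X_r^*X_r=p_r(M''_r),\\
  M'_rX_r=X_rM''_r,\qquad X_r^*M'_r=M''_rX_r^* .
\end{gathered}
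\end{equation}

Let $H=\prod_{r\ge1}G(V_r)$. Define the subscheme $Z\subset\prod Z_r$ by the $\dim H$ equations $M''_r=M'_{r+1}$ $(1\le r<T)$. Denote the common value by $M_r$, and put $M_0=M'_1$. We obtain an $H$-invariant map $\varphi=(M_0,a):Z\to\g\times\bbk^k$.

By~\eqref{eq:rel}, $X_r$ identifies the generalised eigenspaces of $M_r$ and $M_{r-1}$ away from the roots of $p_r$. All spectra are symmetric about $0$. Hence, at every point of $Z$,
\begin{equation}\label{eq:char}
  \det(t-M_r)=\prod_{u>r}p_u(t)^{\lambda_u},\qquad
  \Pi_r(M_0)=X_1\cdots X_rX_r^*\cdots X_1^* .
\end{equation}

Suppose that the $a_j$ are distinct and nonzero. The relations $\Pi_T(M_0)=0$ and $\rank\Pi_r(M_0)\le N_r$ show that $(M_0,a)\in\cY$. If this pair is generic, then $X_1\cdots X_r$ is an isometry of $V_r$ onto $\Ima\Pi_r(M_0)$. Conversely, for a generic pair, the inclusions between these images define a point of $Z$. So the fibre of $\varphi$ over a generic pair is one free $H$-orbit.

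For fixed nonzero $a_j$, each factor of $\prod Z_r$ is a symplectic vector space or an adjoint orbit. After scaling the forms, the equations of $Z$ constitute the moment map of $H$. Its differential is onto at points with trivial stabiliser. Therefore, the open set $Z^\circ\subset Z$ lying over the generic pairs is smooth of dimension $\sum\delta_r+k-\dim H$. As this dimension is also $k+D+\dim H$, we get
\begin{equation}\label{eq:dim}
   \textstyle\sum_r\delta_r=D+2\dim H .
\end{equation}

\smallskip
3) {\it The fibre over $a=0$.} We claim that, for a nilpotent orbit $\co\subset\g$, the set $\varphi^{-1}(\co\times0)$ is empty unless $\co\subset\ov{\co_0}$, and that
\begin{equation}\label{eq:est}
   \dim\varphi^{-1}(\co\times0)\le\tfrac12(\dim\co+D)+\dim H .
\end{equation}

For each double step, take an orthogonal space $U$ of dimension $n$. The maps $w=(w_1,w_2):U\to V_{r-1}\oplus V_r$ with $w^*w=0$ form an irreducible variety of dimension $n(n+1)+\dim O(U)$. The morphism $w\mapsto ww^*$ maps it onto $\{\Xi^2=0\}$, so all fibres have dimension $\ge\dim O(U)$. The pair $(w_1,w_2^*)$ is a chain of two simple steps through $U$, each of length $\lambda_r$. In this way, the fibre of $Z$ over $a=0$ is covered by a variety $\hat Z$ of chains of simple steps.

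All endomorphisms in such a chain are nilpotent. Fix their orbits and apply $(\lozenge_3)$ to every step. The dimensions of the intermediate orbits cancel in the fibre product. The two steps through $U$ contribute $2n^2=\delta_r+2\dim O(U)$ to the sum of the products of dimensions. Hence the part of $\hat Z$ over $\co$ has dimension at most $\frac12(\dim\co+\sum\delta_r)+\sum\dim O(U)$. With~\eqref{eq:dim}, this gives~\eqref{eq:est}.

Let $\hat\lambda_1,\hat\lambda_2,\dots$ be the lengths of the steps of $\hat Z$. Up to order, they are the column lengths of $\pi$. Let $\kappa_1\ge\kappa_2\ge\dots$ be the column lengths of the partition of $M_0$. Since $M_0^v$ factors through the $v$-th space of the chain, $\sum_{u\le v}\kappa_u\ge\sum_{u\le v}\hat\lambda_u$. Given $i\ge0$, let $v$ be the last index with $\hat\lambda_v>i$, or $v=0$ if there is none. By~\eqref{eq:order}, $\hat\lambda_u\ge i$ for $u\le v$. Thus
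\[
  \sum_u(\hat\lambda_u-i)_+=\sum_{u\le v}(\hat\lambda_u-i)
  \le\sum_{u\le v}(\kappa_u-i)\le\sum_u(\kappa_u-i)_+ .
\]
The two outer sums count the boxes below the $i$-th row. So the partition of $M_0$ is dominated by $\pi$, and the claim follows from $(\lozenge_1)$.

\smallskip
4) {\it The quotient of $Z$.} Let $Z^\flat\subset Z$ be the closed subset where $\dim G{\cdot}M_0<D$. Give weight $1$ to the maps of the simple steps, weight $2$ to the matrices $\Xi$, and weight $4$ to the $a_j$. Then $Z$ and $Z^\flat$ are cones. By part 3) and semicontinuity, for {\bf every} $a\in\bbk^k$,
\begin{equation}\label{eq:fib}
    \dim Z_a\le D+\dim H,\qquad \dim Z^\flat_a<D+\dim H .
\end{equation}
By~\eqref{eq:dim}, each component of $Z$ has dimension at least $k+D+\dim H$. Consequently, $Z$ is a complete intersection in $\prod Z_r$, and $Z^\circ$ is dense in $Z$. Hence $Z$ is Cohen--Macaulay and reduced, and $\varphi(Z)$ is a dense subset of $\cY$.

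By the first fundamental theorem for orthogonal and symplectic groups, $\bbk[Z]^H$ is generated by the $a_j$, the traces of closed paths in the maps $X_r,X_r^*,M_r$, and the entries of such paths from $V_0$ to $V_0$. By~\eqref{eq:rel}, a closed path at $V_r$ is a polynomial in $M_r$ over $\bbk[a]$. By~\eqref{eq:char}, its trace lies in $\bbk[a]$. Therefore $\bbk[Z]^H=\bbk[\cY]$.

\smallskip
5) {\it Normality.} By Lemma~\ref{lm:sep}, $\cY$ is normal where all $a_j$ are nonzero. If exactly one $a_j$ vanishes, then Lemma~\ref{lm:sep} and Proposition~\ref{prop:one} show that $\cY$ is normal along the dense orbit of the fibre. By~\eqref{eq:fib}, the preimage of the non-normal locus has codimension at least two in $Z$. A function on $\cY^\nu$ defines an $H$-invariant regular function outside this preimage. Since $Z$ is Cohen--Macaulay, it extends to $Z$. So it belongs to $\bbk[Z]^H=\bbk[\cY]$.
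\end{proof}

\section{The normality criterion}\label{s:6}

\begin{thm}\label{thm:main}
Let $G=O(V)$ or $Sp(V)$. A $G$-subvariety $Y\subset\g$ is normal if and only if it satisfies $(\cN_1)$, $(\cN_2)$, and $(\cN_3)$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:fibres}, we may assume $(\cN_1)$. The coefficients of the $f_i$ are then rational functions on $Q$. They are regular, because $f_i$ is a monic divisor of the characteristic polynomial and $Q$ is normal. Since every $x\in\g$ is conjugate to $-x$, we can write
\[
    f_i/f_{i+1}=t^{\mu_i-\mu_{i+1}}h_i(t^2),\qquad h_i(0)\ne0 .
\]
Let $\bc$ contain each $i$ exactly $n_i=\deg h_i$ times, and use the notation of Section~\ref{s:4}. The affine space $\cQ=\z/W$ parametrises the tuples of monic polynomials of degrees $n_i$. So the $h_i$ define a morphism $h:Q\to\cQ$.

\smallskip
1) {\it A covering of $\cQ$.} Let $I$ be the set of splitting indices with $n_i>0$. For $i\in I$, put $y_i=\prod_{c_j=i}s_j$. Let $W_0\subset W$ be the subgroup fixing all $y_i$. It is a product of Weyl groups of types $B$ and $D$. The covering $\cQ'=\z/W_0\to\cQ$ is given by $y_i^2=\pm h_i(0)$. Its group $\Gamma=W/W_0$ is generated by the elements $\gamma_i$ that change the sign of $y_i$ alone.

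By Lemma~\ref{lm:sep} and Proposition~\ref{prop:one}, a general point $s$ on the mirror of a reflection in $W_0$ is birational. So this reflection acts trivially on $\cA_s$. The same then holds for all $s$ on the mirror, since eigenbundles have constant rank. Stabilisers in $W_0$ are generated by reflections. Hence, by Lemma~\ref{lm:descent},
\begin{equation}\label{eq:W0}
   \cA^{W_0}\text{ is flat over }\cQ',\text{ with the normal fibres }\cA_s .
\end{equation}
The same constancy of rank, with Lemma~\ref{lm:sep} and Proposition~\ref{prop:one}, gives
\begin{equation}\label{eq:nontriv}
   \gamma_i\text{ acts non-trivially on }\cA_s\text{ whenever }y_i(s)=0 .
\end{equation}

Put $Y^\sharp=\spe\cA^W\times_\cQ Q$. As a direct summand of $\cA$, the algebra $\cA^W$ is flat over $\cQ$. So $Y^\sharp$ is flat over $Q$. By~\eqref{eq:W0}, its fibre over a general $q$ is $\spe\cA_s$, where all coordinates of $s$ are nonzero. Such an $s$ is birational, and the elements of $\co_s$ have the invariant factors $f_i$ evaluated at $q$. Therefore, $Y^\sharp$ is reduced, and it maps finitely and birationally onto $Y$.

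\smallskip
2) {\it Sufficiency.} By $(\cN_2)$ and $(\lozenge_2)$, the variety $\ov{\co_\mu}$ is normal. Also, $h(Q)$ lies in the open subset of $\cQ$ where $h_i(0)\ne0$ for all inner $i$. Over this subset, $\bbk[\g][a]\to\cA^{W_1}$ is onto, by Theorem~\ref{thm:tower} and Lemma~\ref{lm:sep}. Taking invariants of $W/W_1$ and changing the base to $Q$, we obtain $Y^\sharp=Y$.

The scheme $Q'=Q\times_\cQ\cQ'$ is obtained from $Q$ by adjoining the square roots of $\pm e_i$, $i\in I$. It is finite and flat over $Q$. By $(\cN_2)$ and $(\cN_3)$, it is regular in codimension one. So $Q'$ is normal. By~\eqref{eq:W0}, $Y'=\spe\cA^{W_0}\times_{\cQ'}Q'$ is normal too, and hence so is $Y=Y'/\Gamma$.

\smallskip
3) {\it Necessity of $(\cN_2)$.} Let $Y$ be normal. Then $Y^\sharp=Y$. Theorem~\ref{thm:fibres}, applied to a general fibre, shows that $\ov{\co_\mu}$ is normal. By $(\lozenge_2)$, we have $e_i=h_i(0)$ for all critical $i$.

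Suppose that $i$ is inner and $e_i(q)=0$. Since $Y^\sharp=Y$, the map $\bbk[\g\times\cQ]\to\cA^W$ is onto on the fibre over $h(q)$. Its cokernel has closed $G$-stable support. The image of this support in $\cQ=\spe\cA^W\md G$ is closed. So the map is onto over a neighbourhood of $h(q)$. This neighbourhood contains a general point of the hyperplane $h_i(0)=0$. There the $a_j$ are distinct and exactly one of them vanishes, so $\z/W_1\to\cQ$ is \'etale. By Lemma~\ref{lm:sep}, the cone $\cY(\mu,(i))$ is normal. This contradicts Proposition~\ref{prop:inner}.

\smallskip
4) {\it Necessity of $(\cN_3)$.} Keep $Y$ normal. Suppose that $\prod_{i\in I}e_i$ vanishes to order $\ge2$ along a prime divisor $\Delta\subset Q$. Take a general point $q\in\Delta$, a local equation $u$ of $\Delta$ at $q$, and $s\in\z$ over $h(q)$.

Consider the characters $\chi$ of $\Gamma$ for which some $\chi$-semi-invariant $\phi\in\cA^{W_0}$ has a nonzero image in $\cA_s$. They form a group, because $G$ permutes the components of $\spe\cA_s$ transitively. By~\eqref{eq:nontriv}, if $e_i(q)=0$, then one of them is non-trivial on $\gamma_i$. Hence, for any two such indices $i,j$, one of them is non-trivial on both $\gamma_i$ and $\gamma_j$. We can therefore choose $\chi$ and $\phi$ so that the square of $y_\chi=\prod_{\chi(\gamma_i)=-1}y_i$ is divisible by $u^2$ near $q$.

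The function $\psi=y_\chi\phi$ lies in $\cA^W$, and so does $\phi^2$. Thus $(\psi/u)^2$ is regular on $Y$ over a neighbourhood of $q$. By normality, $\psi/u$ is regular there. Consequently, $\psi$ vanishes on the scheme-theoretic fibre of $\spe\cA^W$ over $h(q)$, and hence on that of $\spe\cA^{W_0}$. By~\eqref{eq:W0}, the latter fibre is flat over the fibre of $\cQ'\to\cQ$. The local ring of this last fibre at the image of $s$ is $\bigotimes_{e_i(q)=0}\bbk[y_i]/(y_i^2)$, in which $y_\chi\ne0$. Since $\phi$ is invertible at some point of $\spe\cA_s$, faithful flatness gives $y_\chi\phi\ne0$. This contradiction completes the proof.
\end{proof}

\begin{cl}\label{cl:kostant}
Let $G$ be $GL(V)$, $O(V)$, or $Sp(V)$, and let $Y$ be a normal $G$-subvariety. Then $\bbk[Y]$ is a projective $\bbk[Y]^G$-module, and the fibres of $Y\to Q$ are Cohen--Macaulay schemes. Hence $Y$ is Cohen--Macaulay if and only if $Q$ is. For $O(V)$ and $Sp(V)$, if $Q'$ is smooth, then $Y$ has rational singularities.
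\end{cl}
\begin{proof}
For $GL(V)$, use Corollary~\ref{cl:gl}. Otherwise, $Y\to Q$ is a base change of the flat morphism $\spe\cA^W\to\cQ$, whose source is Cohen--Macaulay and whose target is smooth. In both cases, the isotypic components of $\bbk[Y]$ are finite and flat over $\bbk[Q]$, hence projective. If $Q'$ is smooth, then $Y'$ has rational singularities by~\eqref{eq:W0} and~\cite{el}. So does $Y=Y'/\Gamma$.
\end{proof}

\begin{ex}
In $\syp_{6+l}$, let $Y$ be the closure of the set of semisimple matrices with eigenvalues $\pm s$ of multiplicity $3$ and $0$ of multiplicity $l$. Here $Q$ is a line and $\mu=(1^l)$. For $l=4$, the index $3$ is outer, and $Y$ is normal. Its nilpotent fibre is not reduced, by the proof of Proposition~\ref{prop:one}. For $l=6$, the index $3$ is inner, and $Y$ is not normal. Yet all its reduced fibres are normal, the nilpotent one being the closure of $\co_{(3,3,2,2,1,1)}$.
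\end{ex}

\section{The equations of secant varieties}\label{s:7}

\noindent
By~\cite[Sections 4, 5]{p24}, if $\g$ is classical, then $\CS(\co)$ is one of the following:
\begin{itemize}
\item[\sf (a)] $\g$ itself, or a symmetric or skew-symmetric determinantal variety;
\item[\sf (b)] the subset of $\mathsf D_{2r}=\{M\in\mathfrak{gl}_N\mid\rank M\le2r\}$ given by $\sigma_1=0$, or by $\sigma_1=\sigma_3=\dots=\sigma_{2r-1}=0$, where the $\sigma_i$ are the coefficients of the characteristic polynomial;
\item[\sf (c)] for the partition $(2^{2m},1^l)$ of $N=4m+l\ge7$, the variety $\ov{SO_N{\cdot}\te_\co}$, where $\te_\co$ is the centre of $(\mathfrak{gl}_2)^m\subset\so_N$.
\end{itemize}
Case {\sf (a)} is classical. By Corollary~\ref{cl:gl}, the map $(\sigma_1,\dots,\sigma_{2r}):\mathsf D_{2r}\to\bbk^{2r}$ is flat, and its fibres are reduced with rational singularities. Hence the varieties in {\sf (b)} have rational singularities, and their ideals are generated by the minors of order $2r+1$ and the indicated $\sigma_i$.

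Case {\sf (c)} is the one left open in~\cite{p24}. For an orthogonal or symplectic Lie algebra, define invariants $g_j$ and a polynomial $p_M$ by
\[
  \det(1-uM)^{1/2}=\sum_{j\ge0}g_j(M)u^{2j},\qquad p_M(t)=\sum_{j=0}^m g_j(M)\,t^{2m-2j}.
\]

\begin{thm}\label{thm:eq}
In case {\sf (c)}, $\CS(\co)$ is normal and has rational singularities.
\begin{itemize}
\item[\sf (i)] If\/ $l\ge1$, then its ideal is generated by the entries of $M\,p_M(M)$ and the Pfaffians of order $4m+2$. All these generators have degree $2m+1$.
\item[\sf (ii)] If\/ $l=0$, normalise the Pfaffian so that $\Pf^2=\det$ and $\Pf=g_m$ on $\te_\co$. Then the ideal is generated by the partial derivatives of\/ $\Phi=\Pf-g_m$, which have degree $2m-1$.
\end{itemize}
\end{thm}
\begin{proof}
1) Let $G=Sp_{4m}$ or $SO_{4m}$, $L=(GL_2)^m$, and $Y=\ov{G{\cdot}\z}$. Here $\bbk[Q]=\bbk[g_1,\dots,g_m]$, condition $(\cN_1)$ holds, and $\co_0$ has the partition $(2m,2m)$. The simple roots of $L$ are short and pairwise orthogonal. For such $L$, Broer~\cite{br94} proved that $0$ is birational and $\ov{\co_0}$ is normal. Johnson and Sommers~\cite[Section\,3]{js} proved that the ideal of $\ov{\co_0}$ in the coordinate ring of the nilpotent cone is generated by copies of the simple module $R$ whose highest weight is the dominant short root.

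By Theorem~\ref{thm:suff}, $Y=\spe\cA^W$. Hence $Y$ has rational singularities, and it is flat over $Q$ with reduced zero fibre. By flatness and the graded Nakayama lemma, a homogeneous ideal $J\subset I(Y)$ equals $I(Y)$ as soon as
\begin{equation}\label{eq:nak}
    J+(g_1,\dots,g_m)=I(\ov{\co_0}) .
\end{equation}

For $Sp_{4m}$, let $J$ be generated by the entries of $p_M(M)$. The left side of~\eqref{eq:nak} contains the entries of $M^{2m}$ and all basic invariants. On the nilpotent cone, the copies of $R$ are given by the powers $M^{2j}$, and these vanish on $\co_0$ only for $j\ge m$. So~\eqref{eq:nak} holds, and $I(Y)=J$.

2) For $SO_{4m}$, we have $Y=\CS(\co)$. Define the gradient by $d\Phi=\frac12\tr(\nabla\Phi\cdot dM)$. Then $M\,\nabla\Pf=\Pf$. Differentiating the series that defines $g_m$ gives $M\,\nabla g_m=g_m-p_M(M)$. Thus
\[
      M\,\nabla\Phi=\Phi+p_M(M) .
\]
Let $J$ be generated by the entries of $\nabla\Phi$. A general $M\in Y$ is invertible, so $J\subset I(Y)$. By Euler's formula, $J$ contains $\Phi$, and hence the entries of $p_M(M)$. Again, the left side of~\eqref{eq:nak} contains $M^{2m}$ and all basic invariants. Now $R=\g$, and its copies are spanned by $\nabla\Pf$ and the odd powers of $M$~\cite{ko}. Those vanishing on $\co_0$ are spanned by $\nabla\Phi$ and the $M^{2j+1}$ with $j\ge m$. This proves (ii).

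3) Let $l\ge1$. Then $\CS(\co)$ is $O_N$-stable, and it is the quotient of $\cY((1^l),(2^m))$ by the permutations of the $a_j$. The index $2$ is not critical if $l\ge2$, and it is outer if $l=1$. In both cases, $Q'$ is an affine space. So Theorem~\ref{thm:main} and Corollary~\ref{cl:kostant} give normality and rational singularities.

In the proof of Theorem~\ref{thm:tower}, we may take $b(j)=1$ for all $j$. Then $V_1$ is symplectic of dimension $4m$, and deleting the first step leaves the chain attached to the variety of part 1). Take the invariants of $\prod_{r\ge2}G(V_r)$ and of the permutations first. We obtain
\[
    \bbk[\CS(\co)]=\bigl(\bbk[\Hom(V_1,V)]/J'\bigr)^{Sp(V_1)},
\]
where $J'$ is generated by the entries of $p_M(X^*X)$, and $M=XX^*$.

The invariants of $Sp(V_1)$ are generated by the entries of $M$, with the Pfaffians of order $4m+2$ as relations. The covariants with values in $\End V_1$ are generated over the invariants by $1$ and the $X^*EX$, $E\in\End V$. Hence the ideal of invariants in $J'$ is generated by $\tr p_M(X^*X)$ and the entries of $Xp_M(X^*X)X^*=M\,p_M(M)$. Finally,
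\[
   \tr p_M(X^*X)=4m\,g_m+\sum_{j<m}g_j\tr M^{2m-2j}=0
\]
by Newton's identity. This proves (i).
\end{proof}

\begin{ex}
Normality can fail in the exceptional Lie algebras. Let $\co$ be the orbit $2\mathsf A_1$ in type $E_6$. By~\cite{p24}, $\CS(\co)$ meets the nilpotent cone in the closure of the Richardson orbit for a Levi subalgebra of type $A_3$. This is the orbit $\mathsf A_4$, whose closure is not normal~\cite{so}. By Theorem~\ref{thm:fibres}, $\CS(2\mathsf A_1)$ is not normal.
\end{ex}

\end{document}
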